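\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{gpt}{General position theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\title{A short proof of Manetti's theorem\\ on diffeomorphic algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a smooth four-manifold with $b_1=0$ can carry
arbitrarily many deformation types of minimal surfaces of general type. The
examples are free $\Z/3$-quotients of complete intersections in one abelian
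fourfold. They are diffeomorphic by an explicit isotopy, and their deformations
are controlled by the Albanese map and semicontinuity.
\end{abstract}

\section{Introduction}

Deformation equivalent complex surfaces are orientedly diffeomorphic, and
Friedman and Morgan \cite{FM} asked about the converse for algebraic surfaces.
For minimal surfaces of general type this is a question about Gieseker's moduli
space $\M$ \cite{Gi}. Two such surfaces lie in the same connected component of
$\M$ exactly when they are joined by a finite chain of smooth proper families of
such surfaces over a disc. Manetti \cite{Ma} showed that the converse fails by an
arbitrarily large margin, and our purpose is to give a short proof of his result.

\begin{thmA}[Manetti]
For every $k>0$ there is a compact oriented smooth four-manifold $X$ with
$b_1(X)=0$ such that the subspace $\M_X\subset\M$ of surfaces orientedly
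diffeomorphic to $X$ has at least $k$ connected components.
\end{thmA}

Manetti's surfaces are $(\Z/2)^r$-covers of blow-ups of $\PP^1\times\PP^1$. He
obtains the diffeomorphisms from $\mathbb Q$-Gorenstein smoothings and Bonahon's
theorem on lens spaces; Catanese \cite{Ca2} later replaced Bonahon's theorem by a
direct gluing. Most of the work goes into separating the components. This uses
Brill--Noether theory, the deformation theory of singular abelian covers, and the
classification of $(\Z/2)^r$-actions on rational double points and of their
smoothings. Catanese and Wajnryb \cite{CW} proved the stronger statement in which
$X$ is simply connected. They need a similar analysis of degenerations, together
with a long computation in a mapping class group. The other counterexamples known
to us, such as complex conjugate surfaces \cite{KK,Ca1} and Horikawa surfaces
\cite{AK}, give two components.

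Our examples are the following. Let $E$ be the elliptic curve with an automorphism
of order three fixing the origin, and let $Y=E^2$. For a decomposition $H=F+L$ of
a fixed polarization of $Y$, with $F^2=0$, consider the surface
\[
a(y)\,m_0(x)=\e\,a'(y)\,m_1(x),\qquad b(y)\,m_0(x)=\e\,b'(y)\,m_2(x)
\]
in $Y\times Y$. Here $a,a'$ are sections of $F$, $b,b'$ are sections of $L$, and
the $m_i$ are sections of $H$. We divide this surface by $\Z/3$. For small $\e$
the smooth type of the quotient depends only on $F\cdot L$, whereas its deformation
type remembers the divisibility of $F$. Indeed the map to $Y\times Y$ survives in
every deformation. That its image satisfies two equations of the given degrees is
a closed condition, and a count of sections shows that it is also open. No
classification of singularities and no obstruction theory is needed.

Two ideas come from \cite[\S2]{Ma}: the decompositions $H=F+L$ with $F^2=0$, and
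the passage from one decomposition to another by letting a net degenerate to a
pencil and permuting the base points. We carry out this passage with $C^\infty$
equations, so that no singular surface appears. The resulting isotopy is in the
spirit of Auroux's uniqueness theorem \cite{Au}, which we do not use. Controlling
deformations through the Albanese map of an \'etale cover is a method of Bauer and
Catanese \cite{BC}. The role of divisibility of the homology class is known from
the study of limits of hypersurfaces by Catanese and Lee \cite{CL}. No result of
these papers is assumed below.

Section 1 constructs the diffeomorphisms. Sections 2 and 3 produce a numerical
obstruction to deformation equivalence. In Section 4 we choose the line bundles
and prove Theorem A.

\medskip\noindent
{\it Notation.} We work over $\C$. Put $\omega=e^{2\pi i/3}$ and
\[
E=\C/\Z[\omega],\qquad Y=E^2,\qquad A=Y\times Y .
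\]
The group $G=\Z/3$ acts on these varieties, its generator $\sigma$ being
multiplication by $\omega$. The fixed points are isolated, and $E/G=\PP^1$. Since
$\sigma^*$ acts on $H^1(A,\OO)$ as $\bar\omega$, we have $H^1(A,\OO)^G=0$ and
$H^1(A,\C)^G=0$.

Line bundles are written additively. A line bundle on $\bar Y=Y/G$ and its
$G$-linearized pull-back to $Y$ are denoted by the same letter, and intersection
numbers are computed on $Y$. We write $h^i(\cdot)^G$ for the dimension of the
invariant part of $H^i(\cdot)$, and $\theta$ for the tangent sheaf. We use freely
the theorems of Bertini, Ehresmann and K\"unneth, Kodaira vanishing, and
semicontinuity and base change for cohomology.

\section{Isotopy of complete intersections}

Fix a very ample line bundle $H$ on $\bar Y$.

\begin{dfn}
A {\it splitting of degree} $c>0$ is a decomposition $H=F+L$ in
$\mathrm{Pic}(\bar Y)$ such that:
\begin{itemize}
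\item[i)] $F$ is the pull-back of $\OO_{\PP^1}(c)$ under
$Y\xrightarrow{h}E\to E/G$, where $h$ is the first component of a group
automorphism of $Y=E\times E$;
\item[ii)] $L$ is very ample and $L-F$ is ample on $\bar Y$.
\end{itemize}
We then put $N_1=F\boxtimes H$ and $N_2=L\boxtimes H$ on $A$. A {\it good complete
intersection} for the splitting is a surface $V\subset A$ which contains no fixed
point of $G$ and is cut out transversally by invariant sections
$f\in H^0(A,N_1)$, $g\in H^0(A,N_2)$.
\end{dfn}

\begin{thm}\label{iso}
Let $H=F_j+L_j$, $j=1,\dots,k$, be splittings with the same value of
$F_j\cdot L_j$. Then they have good complete intersections $V_j$ such that the
quotients $V_j/G$ are all orientedly diffeomorphic.
\end{thm}

We begin with two lemmas on pencils. Choose general invariant sections
$m_0,m_1,m_2$ of $H$. Their zero curves are smooth and pairwise transverse, have
no common point, and avoid $Y^G$. Put $\Sigma=\{m_0=0\}$. At a point $(y,x)\in A$,
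the $m_i$ will always be evaluated at $x$, and all other sections and functions on
$Y$ at $y$.

Let $U$ be the Zariski open set of pairs $(s_1,s_2)$ of invariant holomorphic
sections of $H$ such that:
\begin{itemize}
\item[(U1)] the equations $s_1=s_2=0$ are transverse on $Y$, and their solutions,
the {\it base points}, are not in $Y^G$;
\item[(U2)] the equation $s_1m_2-s_2m_1=0$ is transverse on $Y\times\Sigma$.
\end{itemize}
A {\it pointed pencil} is a triple $(s_1,s_2,D)$, where $(s_1,s_2)\in U$ and $D$
is a $G$-stable set of base points.

\begin{lem}\label{ends}
For every splitting there are invariant sections $a,a'$ of $F$ and $b,b'$ of $L$
such that $(ab',\,a'b,\,D)$ is a pointed pencil, where $D=\{a=b=0\}$ consists of
$F\cdot L$ points.
\end{lem}

\begin{proof}
General sections $a,a',b,b'$ define four smooth, pairwise transverse curves which
avoid $Y^G$ and have no triple point, and the first two are disjoint. The base
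points of $s_1=ab'$, $s_2=a'b$ are given by $a=b=0$, by $a'=b'=0$ and by $b=b'=0$.
Hence (U1) holds.

Since $m_1,m_2$ have no common zero on $\Sigma$, (U1) implies (U2) over the base
points. Elsewhere (U2) can fail only over a common critical value of $s_1/s_2$ and
of $m_1/m_2\colon\Sigma\to\PP^1$. Both maps have finitely many critical values, and
$0,\infty$ are regular values of the second. So (U2) holds once $a$ is multiplied
by a general constant.
\end{proof}

The next lemma rests on a classical result \cite[Ch.~III, \S1]{ACGH}.

\begin{gpt}
Let $C$ be a smooth irreducible curve of degree $d$ in a projective space. As a
hyperplane varies among those transverse to $C$, the monodromy group of its $d$
intersection points with $C$ is the full symmetric group.
\end{gpt}

\begin{lem}\label{path}
Two pointed pencils whose sets $D$ have the same cardinality are joined by a
smooth path of pointed pencils.
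\end{lem}

\begin{proof}
The pointed pencils with given $|D|$ form a finite covering space of the connected
manifold $U$, so it is enough to connect the points of one fibre. A general $s_1$
defines a smooth irreducible curve $C\subset\bar Y$, and the $G$-orbits of base
points are the points of the hyperplane section $C\cap\{s_2=0\}$. As $s_2$ varies,
they undergo every permutation. The requirement $(s_1,s_2)\in U$ removes only a
proper algebraic set of sections $s_2$, which does not change the monodromy group.
\end{proof}

\begin{proof}[Proof of \ref{iso}]
A {\it completion} of a pointed pencil $(s_1,s_2,D)$ is a triple
$(s_0,\lambda_1,\lambda_2)$ of the following kind: $s_0$ is an invariant $C^\infty$
section of $H$ on $Y$ which is nonzero at every point of $D$, and
$\lambda_1,\lambda_2$ are invariant complex $C^\infty$ functions on $Y-D$ with
\[
s_0=\lambda_1s_1+\lambda_2s_2\qquad\text{on } Y-D .
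\]
Given a completion and $\e>0$, define a closed $G$-stable set $W_\e\subset A$ by
\begin{align*}
u_1&:=s_1m_0-\e s_0m_1=0, & u_2&:=s_2m_0-\e s_0m_2=0
 &&\text{where } s_0(y)\ne0,\\
v_1&:=s_1m_2-s_2m_1=0, & v_2&:=m_0-\e(\lambda_1m_1+\lambda_2m_2)=0
 &&\text{where } y\notin D.
\end{align*}
The two open sets cover $A$. On their intersection the two systems are equivalent,
because the substitution
\[
u_1=\e\lambda_2v_1+s_1v_2,\qquad u_2=-\e\lambda_1v_1+s_2v_2
\]
has determinant $\e s_0\neq0$.

\smallskip\noindent
{\it Step 1. Consider a smooth family of completed pointed pencils, with parameter
$t\in I=[0,1]$. For all small $\e>0$ the sets $W_{\e,t}$ are cut out
transversally and contain no fixed point, and their quotients by $G$ are orientedly
diffeomorphic.}

Let $\mathcal D=\{(t,y): y\in D_t\}$. By (U1), $\mathcal D$ has an open
neighbourhood $O\subset I\times Y$ on which $s_0\ne0$, $y\notin Y^G$, and
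$y\mapsto(s_1/s_0,s_2/s_0)$ has invertible real differential. Over $O$, a solution
of $u_1=u_2=0$ has $m_0\ne0$, since the $m_i$ have no common zero. The equations
therefore read
\[
s_1/s_0=\e\, m_1/m_0,\qquad s_2/s_0=\e\, m_2/m_0 ,
\]
and they are transverse in the variable $y$ alone, for every $\e>0$.

Over the compact complement of $O$ we use $v_1,v_2$, which also make sense for
$\e=0$. In that case the equations are $m_0=s_1m_2-s_2m_1=0$. They are transverse
for each $t$ by (U2), and their solutions have $x\notin Y^G$. By compactness both
properties persist for small $\e$, uniformly in $t$.

Thus $\bigcup_t\{t\}\times W_{\e,t}/G\to I$ is a proper submersion. Its fibres are
oriented continuously in $t$, because the two systems differ by a complex matrix.
Ehresmann's theorem completes Step 1.

\smallskip\noindent
{\it Step 2. The pointed pencil of \ref{ends} has a completion for which the
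equations of $W_\e$ are equivalent to}
\[
f:=am_0-\e a'm_1=0,\qquad g:=bm_0-\e b'm_2=0 .
\]
Let $\rho_1,\rho_2$ be an invariant partition of unity on $Y-D$ subordinate to
$\{a\ne0\}$, $\{b\ne0\}$. Take $s_0=a'b'$, $\lambda_1=\rho_1a'/a$ and
$\lambda_2=\rho_2b'/b$. Then
\[
u_1=b'f,\quad u_2=a'g,\qquad\qquad
\e v_1=bf-ag,\quad v_2=\frac{\rho_1}{a}f+\frac{\rho_2}{b}g .
\]
The first substitution has determinant $s_0$ and the second has determinant $1$.
This proves Step 2.

\smallskip\noindent
{\it Step 3. The completed pencils given by Step 2 for the first and the $j$-th
splitting are the ends of a smooth family.}

By \ref{path} the pointed pencils are joined by a path, which we take constant on
$[0,\frac13]$ and on $[\frac23,1]$. The quotient $\mathcal D/G$ is a disjoint union
of arcs and $\C^*$ is connected. So there is an invariant $C^\infty$ section $s_0$
of $H$ on $I\times Y$ which has no zero on $\mathcal D$, and which over the two end
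intervals takes the same values on $\mathcal D$ as the two given completions.
Multiplying by a cut-off function, we make $s_0$ vanish near all the other base
points. The functions
\[
\lambda_i=\frac{s_0\,\bar s_i}{|s_1|^2+|s_2|^2},
\]
extended by zero across those base points, give a smooth family of completions. A
convex combination of two completions of one pointed pencil, with the same values
on $D$, is again a completion. Over the two end intervals we can therefore
interpolate between this family and the given completions. This proves Step 3.

\smallskip
Now apply Step 1 to these finitely many families, with one small $\e$. By Step 2
their ends are good complete intersections $V_j$ with the complex orientation.
\end{proof}

\section{Maps onto complete intersections}

In this section and the next we fix a splitting $H=F+L$, and we assume that $H$ is
{\it primitive}: there is a class $T\in H_2(Y,\Z)$ with $H\cdot T=1$.

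The map $p=h\times\mathrm{id}\colon A\to B=E\times Y$ is a product projection with
fibre $E$, and $N_1=p^*N$ with $N$ ample on $B$. The bundles $N_2$ and $N_1+N_2$
are ample, and $N_2-N_1$ is pulled back from the ample bundle $L-F$ on $Y$. Kodaira
vanishing and the K\"unneth formula give
\begin{equation}\label{van}
\begin{aligned}
&H^i(A,-N_1)=0\ \ (i\le2), &\quad& H^i(A,-N_2)=H^i(A,-N_1-N_2)=0\ \ (i\le3),\\
&H^i(A,N_1-N_2)=0\ \ (i\le1), && H^1(A,N_2)=0 .
\end{aligned}
\end{equation}
Put
\begin{equation}\label{ab}
\begin{aligned}
\alpha&=h^0(A,N_1)^G,\\
\beta&=h^0(A,N_2)^G-h^0(A,N_2-N_1)^G+h^1(A,N_2-N_1)^G .
\end{aligned}
\end{equation}

\begin{dfn}
A {\it pair of equations} $(f,g)$ consists of a nonzero $f\in H^0(A,N_1)^G$, with
divisor $Z_f$, and a nonzero $g\in H^0(Z_f,N_2)^G$. We do not require $g$ to extend
to $A$. The zero scheme of $g$ is denoted by $V(f,g)\subset Z_f$.
\end{dfn}

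\begin{lem}\label{coh}
\ \begin{itemize}
\item[i)] For every nonzero invariant $f$ we have $h^0(Z_f,N_2)^G=\beta$. The pairs
of equations, taken up to scalars, form a compact space $\mathcal P$, and the sets
$V(f,g)$ are the fibres of a closed subset of $\mathcal P\times A$.
\item[ii)] If $V=V(f,g)$ has dimension $2$, then $H^i(V,\OO)=H^i(A,\OO)$ for
$i\le1$, and
\[
h^0(V,N_1)^G=\alpha-1,\qquad h^0(V,N_2)^G=\beta-1 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $Z=Z_f$ and consider the twists of $0\to\OO_A(-N_1)\to\OO_A\to\OO_Z\to0$.

i) Twist by $N_2$ and use $H^1(A,N_2)=0$. This shows that $h^0(Z,N_2)$ does not
depend on $f$ and that $h^0(Z,N_2)^G=\beta$. By base change the spaces
$H^0(Z_f,N_2)^G$ form a vector bundle over the projective space of the sections
$f$. Its projectivization is $\mathcal P$, and the closed subset is the zero locus
of the tautological equations.

ii) From \eqref{van} and $H^1(A,\OO)^G=0$ we get
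\[
\begin{aligned}
&H^i(Z,\OO)=H^i(A,\OO)\ \ (i\le1), &\quad& H^i(Z,-N_2)=0\ \ (i\le2),\\
&H^i(Z,N_1-N_2)=0\ \ (i\le1), && h^0(Z,N_1)^G=\alpha-1 .
\end{aligned}
\]
Since $\dim V=2$, the sequence $0\to\OO_Z(-N_2)\to\OO_Z\to\OO_V\to0$ is exact. This
sequence and its twists by $N_1$ and $N_2$ give the three assertions.
\end{proof}

The following proposition takes the place of a study of degenerations. We identify
homology and cohomology by Poincar\'e duality.

\begin{prop}\label{lim}
Let $S$ be a smooth connected projective surface and $\phi\colon S\to A$ a morphism
with
\begin{equation}\label{top}
\phi_*[S]=N_1\cdot N_2,\qquad c_1(K_S)=\phi^*c_1(N_1+N_2).
\end{equation}
If $\phi(S)$ is contained in $V=V(f,g)$ for a pair of equations $(f,g)$, then $V$ is
an irreducible normal surface and $\phi\colon S\to V$ is birational.
\end{prop}

\begin{proof}
We have $Z_f=p^*Z'$ for a divisor $Z'\in|N|$. The projection formula gives
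$(p\phi)_*[S]=eN$, where $e>0$ is the degree of $N_2$ on the fibres of $p$. Hence
$p\phi(S)$ is a component of $Z'$ whose class is $rN$ for a rational number $r>0$.
Since $N$ has degree $1$ on $\{0\}\times T$, the number $r$ is an integer. The
effective divisor $Z'-p\phi(S)$ has class $(1-r)N$, so it is zero. Thus $Z'$ and
$Z_f$ are reduced and irreducible. As $g\neq0$, the scheme $V$ is a local complete
intersection surface of class $N_1\cdot N_2$.

The class $N_1\cdot N_2$ takes the value $((F+L)\cdot T)(H\cdot T)=1$ on
$T\times T$. So it is not divisible, and $\phi$ has degree one onto its image. The
effective cycle $[V]-[\phi(S)]$ is then homologous to zero, hence zero. Being
Cohen--Macaulay and generically reduced, $V$ is reduced, and $V=\phi(S)$.

Let $R$ be a general member of a very ample linear system on $A$. By Bertini,
$C=V\cap R$ is an integral curve and $C'=\phi^{-1}(R)$ is a smooth irreducible curve
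mapping birationally onto $C$. Adjunction and \eqref{top} give
\[
2p_a(C)-2=(N_1+N_2+R)\cdot R\cdot V=(K_S+C')\cdot C'=2g(C')-2 .
\]
Therefore $C$ is smooth, and $V$ is smooth along the ample Cartier divisor $C$. So
$V$ has only finitely many singular points, and it is normal by Serre's criterion.
\end{proof}

\section{Marked surfaces and their deformations}

\begin{dfn}
A {\it marking} of a smooth projective surface $X$ is a connected \'etale $G$-cover
$S\to X$ together with an equivariant morphism $\phi\colon S\to A$ which satisfies
\eqref{top} and induces an isomorphism $H^1(A,\C)\to H^1(S,\C)$. We say that $X$ is
{\it of type $(F,L)$} if it has a marking with $\phi(S)\subset V(f,g)$ for some pair
of equations $(f,g)$.
\end{dfn}

Let $V$ be a good complete intersection. By \ref{coh}.ii) it is connected and
$H^1(V,\C)=H^1(A,\C)$, and by adjunction $K_V$ is the restriction of the ample
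bundle $N_1+N_2$. Hence $V/G$ is a minimal surface of general type with ample
canonical bundle. It is of type $(F,L)$, and $b_1(V/G)=\dim H^1(A,\C)^G=0$.

\begin{thm}\label{defo}
Let $\mathcal X\to\Delta$ be a smooth proper family of projective surfaces over a
disc. If one fibre is of type $(F,L)$, then so are all the fibres.
\end{thm}

We first extend the Albanese map.

\begin{lem}\label{alb}
Every marking $(S_0,\phi)$ of a fibre $X_0$ extends to an \'etale $G$-cover
$\mathcal S\to\mathcal X$ and a holomorphic map $\Phi\colon\mathcal S\to A$ which
restrict to a marking $(S_t,\phi_t)$ of every fibre $X_t$.
\end{lem}

\begin{proof}
The family is differentiably trivial, so the cover extends and $S_0\subset\mathcal S$
is a homotopy equivalence. Let a subscript $\omega$ denote the $\omega$-eigenspace
of $\sigma^*$. The dimensions of the three eigenspaces of $H^1(S_t,\OO)$ are upper
semicontinuous in $t$ and have sum $b_1(S_t)/2=4$, so they are constant. As
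$H^1(S_0,\OO)_\omega=H^1(A,\OO)_\omega=0$, we get $H^1(S_t,\OO)_\omega=0$ for all
$t$. By base change, and since $\Delta$ is Stein, $H^1(\mathcal S,\OO)_\omega=0$.

Let $z_1,\dots,z_4$ be the linear coordinates of $A=E^4$. The classes of the forms
$\phi^*dz_i$ lie in $H^1(S_0,\C)_\omega=H^1(\mathcal S,\C)_\omega$. By the exact
sequence $0\to\C\to\OO_{\mathcal S}\to d\OO_{\mathcal S}\to0$, they are represented
by closed holomorphic $1$-forms $\xi_i$ on $\mathcal S$ with
$\sigma^*\xi_i=\omega\xi_i$. The periods of $\xi_i$ lie in $\Z[\omega]$. Moreover
$\xi_i|_{S_0}=\phi^*dz_i$, because an exact holomorphic $1$-form on $S_0$ is zero.
Integration of $(\xi_1,\dots,\xi_4)$ thus gives a holomorphic map
$\Phi\colon\mathcal S\to A$ extending $\phi$.

The map $\Phi\circ\sigma-\omega\Phi$ has zero differential and vanishes on $S_0$, so
$\Phi$ is equivariant. The remaining conditions on a marking are topological, and
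so they pass from $S_0$ to every $S_t$.
\end{proof}

\begin{proof}[Proof of \ref{defo}]
Extend the given marking by \ref{alb}. Let $\Delta'$ be the set of those $t\in\Delta$
for which $\phi_t(S_t)$ lies in some $V(f,g)$. It is nonempty by hypothesis, and it
is closed by \ref{coh}.i), since $\mathcal P$ is compact.

Let $t\in\Delta'$. By \ref{lim}, $\phi_t$ is birational onto the normal surface
$V=V(f,g)$, so $\phi_{t*}\OO_{S_t}=\OO_V$. Then \ref{coh}.ii) gives
\[
h^0(S_t,\phi_t^*N_1)^G<\alpha,\qquad h^0(S_t,\phi_t^*N_2)^G<\beta .
\]
By semicontinuity the same inequalities hold for every $t'$ near $t$. The first one
yields a nonzero $f'\in H^0(A,N_1)^G$ with $\phi_{t'}^*f'=0$, so $\phi_{t'}$ factors
through $Z_{f'}$. Since $h^0(Z_{f'},N_2)^G=\beta$, the second one yields a nonzero
$g'\in H^0(Z_{f'},N_2)^G$ with $\phi_{t'}^*g'=0$. Hence $\Delta'$ is open, and
$\Delta'=\Delta$.
\end{proof}

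\begin{prop}\label{tan}
If $X$ is of type $(F,L)$ and $K_X$ is ample, then
$h^1(X,\theta_X)\le\alpha+\beta-2$. Equality holds for the quotient of a good
complete intersection.
\end{prop}

\begin{proof}
Since $K_S$ is ample, \eqref{top} shows that $\phi$ contracts no curve. By \ref{lim}
it is then an isomorphism onto $V=V(f,g)$. Let $\nu$ be the normal bundle of $V$ in
$A$. There are equivariant exact sequences
\[
0\to\theta_V\to\theta_A|_V\to\nu\to0,\qquad 0\to N_2|_V\to\nu\to N_1|_V\to0 .
\]
Now $\sigma^*$ acts as $\bar\omega$ both on constant vector fields and on
$H^1(V,\OO)$. So it acts as $\bar\omega$ on $H^0(\theta_A|_V)$ and as $\bar\omega^2$
on $H^1(\theta_A|_V)$, and neither space has invariants. Therefore
\[
h^1(X,\theta_X)=h^1(V,\theta_V)^G=h^0(V,\nu)^G\le(\alpha-1)+(\beta-1)
\]
by \ref{coh}.ii). For a good complete intersection $\nu=(N_1\oplus N_2)|_V$, and
equality holds.
\end{proof}

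\begin{cor}\label{inv}
Let $V,V'$ be good complete intersections for two splittings of a primitive $H$,
with numbers $\alpha,\beta$ and $\alpha',\beta'$. If $V/G$ and $V'/G$ lie in the
same connected component of $\M$, then $\alpha+\beta=\alpha'+\beta'$.
\end{cor}

\begin{proof}
By \ref{defo}, $X'=V'/G$ is also of the type given by the first splitting. Then
\ref{tan} gives $\alpha'+\beta'-2=h^1(X',\theta_{X'})\le\alpha+\beta-2$. The
opposite inequality follows by symmetry.
\end{proof}

\section{Construction of the examples}

\begin{lem}\label{num}
For fixed $H$, the number $\alpha$ is a strictly increasing function of the degree
$c$ of the splitting, while $\beta$ depends only on $F\cdot L$.
\end{lem}

\begin{proof}
Let $q\colon E\to\PP^1$ be the quotient map. Then $\alpha$ is the dimension of the
invariant part of $H^0(E,q^*\OO(c))\otimes H^0(Y,H)$. The $G$-module
$H^0(E,q^*\OO(c+1))$ contains the direct sum of $H^0(E,q^*\OO(c))$ and a trivial
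module of dimension one. Since $H^0(Y,H)^G\neq0$, the first assertion follows.

Let $M$ be an ample line bundle on $\bar Y$. On $Y$ it has no higher cohomology, and
$h^0(Y,M)=M^2/2$. For $1\ne\tau\in G$ the holomorphic Lefschetz formula \cite{AB}
says that
\[
\mathrm{tr}\,(\tau^*\mid H^0(Y,M))=\sum_{y\in Y^G}
\frac{\mathrm{tr}\,(\tau^*\mid M_y)}{\det(1-d_y\tau)} .
\]
All the numerators are $1$, because $M$ comes from $\bar Y$. So the $G$-module
$H^0(Y,M)$ depends only on $M^2$. The spaces which define $\beta$ in \eqref{ab} are
\[
H^0(Y,L)\otimes H^0(Y,H)\qquad\text{and}\qquad
H^0(Y,L-F)\otimes H^i(Y,\OO),\quad i=0,1 .
\]
Finally, $F^2=0$ gives $L^2=H^2-2F\cdot L$ and $(L-F)^2=H^2-4F\cdot L$.
\end{proof}

\begin{prop}\label{ex}
For every $k$ there is a very ample primitive $H$ on $\bar Y$ with $k$ splittings
$H=F_j+L_j$ which have distinct degrees and the same value of $F_j\cdot L_j$.
\end{prop}

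\begin{proof}
Let $\Theta$ be the pull-back of $\OO(1,1)$ under the finite map
$\bar Y\to\PP^1\times\PP^1$. It is ample, but its class on $Y$ is divisible by $3$.
We correct it by the divisor
\[
\Xi=\Gamma_\omega-\Gamma_{\omega^2},\qquad
\Gamma_\lambda=\{(y_1,y_2)\in Y: y_2=\lambda y_1\}.
\]
The two curves are $G$-stable and pass through the same fixed points. In linear
coordinates centred at such a point, $\Xi$ is the divisor of the invariant function
$(z_2-\omega z_1)/(z_2-\omega^2z_1)$. Hence $\Xi$ is the pull-back of a Cartier
divisor on $\bar Y$. Put $H=\Xi+n\Theta$.

Consider the real torus $T=\{(t_1,\omega t_2): t_1,t_2\in\R/\Z\}\subset Y$. It
projects onto a circle in each factor, so $\Theta\cdot T=0$. The number
$\Gamma_\lambda\cdot T$ is the degree of the map $T\to E$ given by
$\omega t_2-\lambda t_1$. This degree is $0$ for $\lambda=\omega$. It is $\pm1$ for
$\lambda=\omega^2$, since $\omega,\omega^2$ is a basis of $\Z[\omega]$. So
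$H\cdot T=\pm1$, and $H$ is primitive for every $n$.

For $j=1,\dots,k$ put
\[
h_j(y_1,y_2)=y_1+jy_2,\qquad
c_j=\frac{1}{j^2+1}\prod_{l=1}^k(l^2+1),\qquad
F_j=h_j^*q^*\OO(c_j),\qquad L_j=H-F_j .
\]
For large $n$ the bundles $H$, $L_j$ and $L_j-F_j$ are all very ample on $\bar Y$.
We obtain $k$ splittings, and their degrees $c_j$ are distinct.

The bundle $F_j$ is numerically equivalent to $3c_jE_j$, where
$E_j=\ker h_j=\{(-jz,z)\}$. We have $E_j\cdot\Theta=3(j^2+1)$ and
$E_j\cdot\Xi=|1+j\omega|^2-|1+j\omega^2|^2=0$. Therefore
\[
F_j\cdot L_j=F_j\cdot H=9n\,c_j(j^2+1)=9n\prod_{l=1}^k(l^2+1),
\]
which does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the splittings of \ref{ex} and the good complete intersections $V_1,\dots,V_k$
given by \ref{iso}. The quotients $V_j/G$ are minimal surfaces of general type with
$b_1=0$, all orientedly diffeomorphic to one four-manifold $X$. By \ref{num} the $k$
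splittings have the same $\beta$ and pairwise distinct $\alpha$. By \ref{inv} the
surfaces $V_j/G$ lie in $k$ different connected components of $\M$, and hence of
$\M_X$.
\end{proof}

\end{document}
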